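\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\wgap}{\operatorname{gap}^{-}}

\title{Gap-Planar Drawings of\\ Graphs That Are Close to Planar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A drawing of a graph is \emph{$k$-gap-planar} if each crossing can be assigned to one of its two edges so that no edge receives more than $k$ crossings. By a Hall-type theorem of Bae et al., this is possible if and only if any $s$ edges have at most $ks$ crossings among them. Hence every $k$-gap-planar graph is \emph{$k$-close to planar}, that is, each of its subgraphs $H$ has crossing number at most $k|E(H)|$. The converse was left open. We show that it fails, even if $k$ gaps per edge are replaced by $f(k)$ for an arbitrary function $f$. More precisely, for $1\le k\le m$, a graph with $m$ edges that is $k$-close to planar needs $\Theta(\sqrt{km})$ gaps on some edge in the worst case. Bounding the degree does not restore the converse: for every fixed $k>0$, we construct $n$-vertex graphs of maximum degree three that are $k$-close to planar and need $\Omega(\log n/\log\log n)$ gaps on some edge.
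\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. In a \emph{drawing} of a graph $G$, the vertices are distinct points of the plane and the edges are Jordan arcs with no vertex in their interior. Two edges share finitely many interior points, and they cross properly at each of them. No three edges cross at one point. The \emph{crossing number} $\crn(G)$ is the least number of crossings in a drawing of $G$.

A drawing is \emph{$g$-gap-planar} if each crossing can be assigned to one of its two edges so that every edge receives at most $g$ crossings. The crossings assigned to an edge are its \emph{gaps}. The \emph{gap number} $\gap(G)$ is the least integer $g$ for which $G$ has such a drawing. For a real number $k\ge0$, the graph $G$ is \emph{$k$-close to planar} if $\crn(H)\le k|E(H)|$ for every subgraph $H$ of $G$.

Gap-planar graphs were introduced by Bae et al.~\cite{bae}. They proved that a drawing is $k$-gap-planar if and only if every set $E'$ of edges has at most $k|E'|$ crossings among its members. In particular, every $k$-gap-planar graph is $k$-close to planar. Their work leaves open whether the characterization extends from drawings to graphs:
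\begin{quote}
\emph{Is every graph that is $k$-close to planar also $k$-gap-planar, or at least $f(k)$-gap-planar for some function $f$?}
\end{quote}
As Wood~\cite{wood} points out, the two definitions differ in one respect only. A gap-planar graph has a single drawing that is good for all subgraphs, whereas closeness to planarity allows a separate drawing for each subgraph.

We answer both parts of the question in the negative, and we determine the worst case up to a constant factor. An easy argument gives $\gap(G)\le\lceil\sqrt{km/2}\,\rceil$ for every graph $G$ with $m$ edges and $\crn(G)\le km$. We show that graphs that are $k$-close to planar attain this order of magnitude (Theorem~\ref{thm:general}). In the worst case, then, a bound on the crossing numbers of all subgraphs says no more about the gap number than the bound for $G$ alone.

These examples are bipartite and have treewidth at most four, but they rely on vertices of large degree. A second construction shows that no function $f$ exists even for graphs of maximum degree three (Theorem~\ref{thm:cubic}). Both lower bounds remain valid if crossings of adjacent edges are ignored and repeated crossings of the same two edges count only once. For bounded degree we do not determine the rate of growth. For fixed $k$, it lies between $\Omega(\log n/\log\log n)$ and $O(\sqrt n)$.

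\paragraph{Related Work.}
Closeness to planarity was defined by Ossona de Mendez, Oum, and Wood~\cite{oow}, who proved that these graphs are $3$-colorable with bounded defect. Eppstein and Gupta~\cite{eg} modeled road networks by drawings whose crossing graphs have bounded degeneracy. Wood~\cite{wood} showed that $k$-gap-planar graphs have linear expansion, and his proof applies to the larger class of $k$-gap-cover-planar graphs. Our results separate closeness to planarity from both of these notions (Corollary~\ref{cor:variants}).

The closest earlier results compare the crossing number with local restrictions on a drawing. Van Beusekom, Parada, and Speckmann~\cite{bps} and Chimani et al.~\cite{chimani} studied how many additional crossings are needed when a $k$-gap-planar graph must be drawn in a $k$-gap-planar way. The worst-case ratio for $n$ vertices is $\Theta(n/k)$~\cite{chimani}. Urschel and Wellens~\cite{uw} showed that the total number of crossings and the maximum number of crossings per edge cannot always be approximately minimized in one drawing. We are not aware of an earlier example of a graph that is $k$-close to planar but not $k$-gap-planar, for any integer $k$.

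We use two standard devices from this literature: replacing an edge by many paths of length two, and averaging over Kuratowski subdivisions; see, e.g.,~\cite{bae,bps,chimani}. Our second construction also relies on Lee's separator theorem for string graphs~\cite{lee}.

\section{Preliminaries}

\paragraph{Gaps and crossings.}
We first state the Hall-type characterization and the upper bound that it implies. Proofs omitted from this section are in the appendix.

\begin{lemma}[Bae et al.~{\cite[Theorem~2]{bae}}]\label{lem:hall}
Let $g\ge0$ be an integer. A drawing is $g$-gap-planar if and only if, for every set $E'$ of edges, there are at most $g|E'|$ crossings between edges of $E'$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Every graph $G$ satisfies $\gap(G)\le\lceil\sqrt{\crn(G)/2}\,\rceil$.
\end{lemma}

\paragraph{Conflicts.}
We prove our lower bounds for a relaxed parameter. Two edges of a drawing \emph{conflict} if they have no common endpoint and cross at least once. Such an unordered pair is a \emph{conflict}. A drawing is \emph{$g$-light} if each conflict can be assigned to one of its two edges so that every edge receives at most $g$ conflicts. If the conflict $\{e,f\}$ is assigned to $e$, we say that $e$ \emph{pays for} $f$. Let $\wgap(G)$ be the least integer $g$ for which $G$ has a $g$-light drawing.

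\begin{observation}\label{obs:light}
Every graph $G$ satisfies $\wgap(G)\le\gap(G)$. In a $g$-light drawing, every set $E'$ of edges contains at most $g|E'|$ conflicts.
\end{observation}

\paragraph{Parity.}
In a subdivision of a graph $X$, the vertices and paths that represent the vertices and edges of $X$ are called \emph{branch vertices} and \emph{branch paths}. We need two classical facts. The first says that two closed curves in general position in the plane cross evenly. The second is van Kampen's obstruction for $K_5$~\cite{vk,tutte}.

\begin{lemma}\label{lem:parity}
\textup{(a)} In every drawing, two vertex-disjoint cycles cross each other an even number of times.

\noindent\textup{(b)} In every drawing of a subdivision of $K_5$, the total number of crossings between vertex-disjoint branch paths is odd.
\end{lemma}

In (b), a branch path may cross itself. This does not matter, since a self-crossing can be smoothed locally without changing the crossings with other paths.

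\paragraph{Cubic graphs with many crossing pairs.}
The next lemma is a routine consequence of the expansion of random cubic graphs~\cite{bollobas} and Lee's theorem~\cite{lee}. Bounding the number of crossing pairs in terms of expansion goes back to Kolman and Matou\v{s}ek~\cite{km}.

\begin{lemma}\label{lem:expander}
There is a constant $c>0$ such that, for every sufficiently large even $p$, some cubic graph $X$ on $p$ vertices has the following property. In every drawing of every subdivision of $X$, at least $cp^2$ pairs of vertex-disjoint branch paths cross.
\end{lemma}

\section{Tight Bound for General Graphs}
\label{sec:general}

In this section we construct a graph that can be drawn in many ways, each with one dense grid of crossings. Every subgraph is thin at one of the possible locations of the grid, and so it has a small crossing number. The main task is to show that the whole graph cannot spread its crossings over these locations.

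\begin{description}
\item[Construction~1.]
\item[Input.] Positive integers $q$ and $t$.
\item[Step 1.] Let $B$ be the bipyramid that consists of a cycle $c_1c_2\dots c_{3q}$, called the \emph{equator}, two further vertices $a$ and $b$, and the \emph{spokes} $ac_i$ and $bc_i$ for all $i$. Indices are taken modulo $3q$.
\item[Step 2.] Add a vertex $z$ and the edges $za$ and $zb$.
\item[Step 3.] Replace each of the $9q+2$ edges by a \emph{bundle} of $t$ internally disjoint paths of length two, called its \emph{strands}. The resulting graph is $G(q,t)$.
\end{description}

\begin{observation}\label{obs:size}
The graph $G(q,t)$ is bipartite, has at most $22qt$ edges, and has treewidth at most four.
\end{observation}

Indeed, each of its $2t(9q+2)$ edges joins the middle vertex of a strand to an original vertex. Deleting $a$ and $b$ leaves a star and a cycle of bundles with pendant vertices, and these have treewidth at most two.

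\begin{lemma}\label{lem:close1}
The graph $G(q,t)$ is $\frac{t}{6q}$-close to planar.
\end{lemma}
\begin{proof}
Let $H$ be a subgraph, and let $r_i$ be the number of strands of $c_ic_{i+1}$ that lie entirely in $H$. Since $\sum_{i=1}^{3q}2r_i\le|E(H)|$, there is an index $i$ with $r_i\le|E(H)|/(6q)$.

Draw $B$ without crossings, and place $z$ and the edge $zb$ in the face $bc_ic_{i+1}$. Draw $za$ across the edge $c_ic_{i+1}$ and through the face $ac_ic_{i+1}$. This drawing has exactly one crossing. Now replace each edge by those of its strands that lie entirely in $H$, drawn side by side. This creates at most $tr_i$ crossings. Every remaining edge of $H$ has an endpoint of degree one in $H$, and can be added without crossings. Hence $\crn(H)\le tr_i\le\frac{t}{6q}|E(H)|$.
\qed
\end{proof}

Now fix a drawing of $G(q,t)$. Let $Z$ be the set of the $4t$ edges in the bundles $za$ and $zb$. An edge outside $Z$ is \emph{busy} if it conflicts with at least $t/6$ edges of $Z$. A strand of an edge of $B$ is \emph{quiet} if neither of its two edges is busy. A \emph{selection} consists of one quiet strand from each of the $9q$ bundles of $B$.

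\begin{lemma}\label{lem:selection}
Every selection contains at least $q$ conflicts between edges of different bundles.
\end{lemma}
\begin{proof}
Let $Q$ be the cycle formed by the selected strands of the equator. Fix a strand $P_a$ of $za$ and a strand $P_b$ of $zb$. We first show that the path $P=P_a\cup P_b$ crosses $Q$ an even number of times.

Let $C_i$ be the cycle formed by the selected strands of $ac_i$, $c_ic_{i+1}$, and $ac_{i+1}$. It is vertex-disjoint from the bundle $zb$, so an edge of $C_i$ conflicts with every edge of that bundle that it crosses. None of the six edges of $C_i$ is busy. Together they therefore cross fewer than $t$ edges of the bundle $zb$, and some strand $P'$ of $zb$ does not cross $C_i$.

Either $P'=P_b$, or $P'\cup P_b$ is a cycle that is vertex-disjoint from $C_i$. In both cases $P_b$ crosses $C_i$ an even number of times, by Lemma~\ref{lem:parity}(a). Sum this over all $i$. Each selected spoke at $a$ lies in two of the cycles $C_i$, and each strand of $Q$ lies in exactly one. It follows that $P_b$ crosses $Q$ an even number of times. Exchanging the roles of $a$ and $b$ gives the same conclusion for $P_a$, and hence for $P$.

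Next, let $j\in\{1,\dots,q\}$. The vertices $a,b,c_{3j-2},c_{3j-1},c_{3j}$ are the branch vertices of a subdivision of $K_5$. Its branch paths are $P$, the six selected spokes at $c_{3j-2},c_{3j-1},c_{3j}$, and the three arcs into which these vertices divide $Q$. The branch paths that are vertex-disjoint from $P$ are exactly the three arcs, and $P$ crosses them an even number of times in total. By Lemma~\ref{lem:parity}(b), two vertex-disjoint branch paths other than $P$ cross.

Any two of the arcs share a vertex. Thus one of the two crossing paths is among the six spokes, and the other is among these spokes or is an arc of $Q$. We obtain a conflict between edges of different bundles. It involves a spoke of the $j$th triple and no spoke of any other triple, so different values of $j$ give different conflicts.
\qed
\end{proof}

\begin{lemma}\label{lem:gap1}
We have $\wgap(G(q,t))\ge t/72$.
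\end{lemma}
\begin{proof}
Suppose that $G(q,t)$ has a $g$-light drawing with $g<t/72$, and let $\beta$ be the number of busy edges. Applying Observation~\ref{obs:light} to $Z$ together with the busy edges gives
\[
 \beta\cdot\frac t6\;\le\; g(\beta+4t)\;\le\;\frac{t}{72}(\beta+4t).
\]
Hence $\beta\le 4t/11<t/2$, and every bundle of $B$ has more than $t/2$ quiet strands.

Choose a quiet strand from each bundle of $B$, uniformly and independently. These bundles have $18qt$ edges in total, and so they contain at most $18qtg$ conflicts. For a conflict between different bundles, both edges are selected with probability at most $(2/t)^2$. The expected number of such conflicts in the selection is therefore at most $72qg/t<q$. This contradicts Lemma~\ref{lem:selection}.
\qed
\end{proof}

\begin{theorem}\label{thm:general}
Let $m$ be a positive integer and let $0<k\le m$. Every graph with $m$ edges that is $k$-close to planar has gap number at most $\lceil\sqrt{km/2}\,\rceil$. Moreover, some bipartite graph $G$ with $m$ edges and treewidth at most four is $k$-close to planar and satisfies
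\[
 \gap(G)\;\ge\;\wgap(G)\;\ge\;\frac1{72}\left\lfloor\frac{\sqrt{km}}{23}\right\rfloor .
\]
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:upper}. For the lower bound, let $t=\lfloor\sqrt{km}/23\rfloor$. If $t=0$, take a matching. Otherwise, let $q=\lceil t/(6k)\rceil$. By Lemma~\ref{lem:close1}, the graph $G(q,t)$ is $k$-close to planar. Since $\sqrt{km}\le m$, its number of edges is at most
\[
 22qt\;\le\;\frac{22t^2}{6k}+22t\;\le\;\left(\frac{22}{6\cdot 23^2}+\frac{22}{23}\right)m\;<\;m .
\]
Add isolated edges until there are exactly $m$ edges. The graph remains $k$-close to planar, and $\wgap$ does not decrease. Observations~\ref{obs:light} and~\ref{obs:size} and Lemma~\ref{lem:gap1} complete the proof.
\qed
\end{proof}

\section{A Lower Bound for Subcubic Graphs}
\label{sec:cubic}

The proof of Theorem~\ref{thm:general} depends on the vertex $z$, which forces $2t$ strands to start at the same point. In this section we show that the gap number is unbounded even when there are no vertices of large degree.

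\begin{theorem}\label{thm:cubic}
There is an absolute constant $c'>0$ with the following property. For every real $k>0$ and infinitely many $n$, some $n$-vertex graph $G$ of maximum degree three is $k$-close to planar and satisfies
\[
 \gap(G)\;\ge\;\wgap(G)\;\ge\; c'k\,\frac{\log n}{\log\log n}.
\]
\end{theorem}

The graph is a subdivided tanglegram: it consists of two binary trees whose leaves are matched by long paths. We build it in $L$ levels, and at each level many copies of the previous level are forced to cross. To keep the total number of crossings small, we can place these crossings on the single edges by which the copies are attached (Lemma~\ref{lem:close2}). In a light drawing, however, these few edges cannot pay for them. The edges inside the copies must pay instead, and their payments accumulate over the levels (Lemma~\ref{lem:gap2}).

Let $X$ be a cubic graph on $p$ vertices. A \emph{flag} of $X$ is a pair $(v,e)$ in which $v$ is an endpoint of the edge $e$. There are $F=3p$ flags. We define two rooted trees $S$ and $T$. In both, every inner node has exactly two children, and the leaves are labeled bijectively by the flags.
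\begin{itemize}
\item For each vertex $v$ of $X$, let $S_v$ be a binary tree whose three leaves are the flags $(v,\cdot)$. To obtain $S$, identify the roots of these $p$ trees with the leaves of a binary tree of minimum height.
\item For each edge $e$ of $X$, let $T_e$ be the binary tree whose two leaves are the flags $(\cdot,e)$. To obtain $T$, combine these $3p/2$ trees in the same way.
\end{itemize}
Each of $S$ and $T$ has $2F-2$ edges and height at most $h=\lceil\log_2p\rceil+2$.

\begin{description}
\item[Construction~2.]
\item[Input.] A cubic graph $X$ and positive integers $\ell$ and $L$.
\item[Level 0.] Let $G_0$ be a path with $\ell$ edges. Its endpoints are its \emph{source} and its \emph{sink}.
\item[Level $j$, for $1\le j\le L$.] Take a copy of $S$, a copy of $T$, and a copy $K_\varphi$ of $G_{j-1}$ for every flag $\varphi$. Identify the source of $K_\varphi$ with the leaf $\varphi$ of $S$, and its sink with the leaf $\varphi$ of $T$. The result is $G_j$. Its source is the root of $S$, and its sink is the root of $T$.
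\end{description}

For $j\ge1$, the graphs $K_\varphi$ are the \emph{children} of $G_j$, and the edges of the new copies of $S$ and $T$ form its \emph{frame}. The frame has fewer than $4F$ edges.

The $F^j$ copies of $G_0$ from which $G_j$ is built are its \emph{links}. Unfolding the recursion, we see that $G_j$ consists of two disjoint binary trees, rooted at the source and at the sink, whose leaves are matched by the links. The \emph{thread} of a link is the source-to-sink path formed by that link and the two tree paths from its endpoints to the roots. For $j\ge 1$, every thread of a child extends to exactly one thread of $G_j$, and every thread of $G_j$ arises once in this way.

\begin{lemma}\label{lem:structure}
\textup{(i)} The graph $G_j$ has maximum degree at most three, and between $F^j$ and $(\ell+3)F^j$ vertices. Each of its threads has at most $\ell+2hj$ edges.

\noindent\textup{(ii)} Let $j\ge1$, and choose a thread $R_\varphi$ in each child $K_\varphi$ of $G_j$. These threads, together with some edges of the frame, form a subdivision of $X$ in which every $R_\varphi$ lies within a single branch path.
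\end{lemma}
\begin{proof}
\textbf{(i)} Each of the two unfolded trees has $F^j$ leaves, $2F^j-1$ nodes, and height at most $hj$. Each leaf is an endpoint of exactly one link, and each link has $\ell-1$ inner vertices. All three claims follow.

\noindent\textbf{(ii)} Take the union of the trees $S_v$, the trees $T_e$, and the threads $R_\varphi$. The tree $S_v$ is a subdivided star with three leaves, and its center serves as the branch vertex for $v$. The branch path for $e=vw$ runs from the center of $S_v$ to the leaf $(v,e)$, along $R_{(v,e)}$, through $T_e$, back along $R_{(w,e)}$, and on to the center of $S_w$.
\qed
\end{proof}

\begin{lemma}\label{lem:close2}
The graph $G_L$ is $\frac{F}{2\ell}$-close to planar.
\end{lemma}
\begin{proof}
We first prove the following statement by induction on $j$. The union of any $u\ge1$ threads of $G_j$ has a drawing with at most $F(u-1)/2$ crossings in a vertical strip, where the drawing meets the left boundary only in the source and the right boundary only in the sink.

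For $j=0$, the union is a path. Let $j\ge1$. Suppose that the threads pass through $r\le F$ children, with $u_i\ge1$ threads in the $i$th of them. Thus $u_1+\dots+u_r=u$. The threads use a subtree of $S$ and a subtree of $T$, each with $r$ leaves. We draw their union as follows.
\begin{itemize}
\item Draw the subtree of $S$ without crossings in the strip $0\le x\le1$, with only its root on the line $x=0$ and only its leaves on the line $x=1$.
\item Scale and translate the $r$ drawings given by induction so that they are pairwise disjoint in the strip $1\le x\le2$, with their sources at the corresponding leaves.
\item Draw the subtree of $T$ without crossings in the strip $3\le x\le4$, with only its leaves on the line $x=3$ and only its root on the line $x=4$. Prolong the edge at each leaf by a straight segment to the corresponding sink on the line $x=2$.
\end{itemize}
After a small perturbation, no three of the $r$ segments meet in a point. The segments create at most $\binom r2\le F(r-1)/2$ crossings. The total number of crossings is therefore at most
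\[
 \sum_{i=1}^r\frac{F(u_i-1)}2+\frac{F(r-1)}2=\frac{F(u-1)}2 .
\]

Now let $H$ be a subgraph of $G_L$, and let $u$ be the number of links that lie entirely in $H$. Then $u\ell\le|E(H)|$. From every other link of $G_L$, delete one edge that is not in $H$. The remaining graph $H'$ contains $H$. If $u=0$, then $H'$ is a forest. Otherwise, $H'$ is the union of $u$ threads with pendant trees attached, and pendant trees can be added to a drawing without new crossings. In both cases, $\crn(H)\le Fu/2\le\frac{F}{2\ell}|E(H)|$.
\qed
\end{proof}

\begin{lemma}\label{lem:gap2}
Suppose that in every drawing of every subdivision of $X$, at least $y$ pairs of vertex-disjoint branch paths cross. Then
\[
 \wgap(G_L)\;\ge\;\frac{y}{F}\cdot\frac{L}{\ell+(2h+4)L}.
\]
\end{lemma}
\begin{proof}
Let $g=\wgap(G_L)$. Fix a drawing of $G_L$ and an assignment of its conflicts in which every edge pays for at most $g$ edges.

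Let $K$ be one of the copies of $G_j$ used in the construction of $G_L$, where $0\le j\le L$. For a thread $R$ of $K$, let $\lambda(R,K)$ be the number of pairs $(e,f)$ such that $e\in E(R)$, $f\in E(K)$, and $e$ pays for $f$. Let $\mu(K)$ be the average of $\lambda(R,K)$ over all threads $R$ of $K$. We show by induction on $j$ that
\begin{equation}\label{eq:mu}
 \mu(K)\;\ge\; j\left(\frac yF-4g\right).
\end{equation}
This is trivial for $j=0$, so let $j\ge1$. For a thread $R$ of a child $K_\varphi$ of $K$, let $\nu(R)$ be the number of pairs $(e,f)$ such that $e\in E(R)$, $f\in E(K)\setminus E(K_\varphi)$, and $e$ pays for $f$. The pairs counted by $\nu(R)$ are different from those counted by $\lambda(R,K_\varphi)$. Hence the thread $\widehat R$ of $K$ that extends $R$ satisfies
\begin{equation}\label{eq:split}
 \lambda(\widehat R,K)\;\ge\;\lambda(R,K_\varphi)+\nu(R).
\end{equation}

Choose an arbitrary thread $R_\varphi$ in each child, and consider the subdivision of $X$ given by Lemma~\ref{lem:structure}(ii). It contains at least $y$ conflicts between edges of different branch paths. At most $4Fg$ of them are assigned to edges of the frame of $K$. Each of the others is assigned to an edge $e$ of some $R_\varphi$. The second edge of such a conflict is not in $K_\varphi$, because the only edges of $K_\varphi$ in the subdivision are those of $R_\varphi$, and they lie in the same branch path as $e$. Consequently,
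\[
 \sum_\varphi\nu(R_\varphi)\;\ge\; y-4Fg .
\]

Average this inequality over all choices of the threads $R_\varphi$, and divide by $F$. All children have the same number of threads, so the average of $\nu(R)$ over all threads $R$ of all children is at least $y/F-4g$. Averaging \eqref{eq:split} now yields
\[
 \mu(K)\;\ge\;\frac1F\sum_\varphi\mu(K_\varphi)+\frac yF-4g,
\]
and \eqref{eq:mu} follows from the induction hypothesis.

By Lemma~\ref{lem:structure}(i), a thread of $G_L$ has at most $\ell+2hL$ edges, and each of them pays for at most $g$ edges. Thus $g(\ell+2hL)\ge\mu(G_L)\ge L(y/F-4g)$. Solving for $g$ gives the stated bound.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cubic}]
Fix $k>0$, and let $L$ be sufficiently large in terms of $k$. Let $X$ be the graph of Lemma~\ref{lem:expander} with $p=2L^2$ vertices, so that $F=6L^2$. Put $\ell=\lceil3L^2/k\rceil$. Then $F/(2\ell)\le k$. By Lemmas~\ref{lem:structure} and~\ref{lem:close2}, the graph $G_L$ has maximum degree three and is $k$-close to planar.

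Since $h=O(\log L)$, we have $\ell+(2h+4)L\le4L^2/k$ for large $L$. Lemma~\ref{lem:gap2} with $y=cp^2=4cL^4$ gives
\[
 \wgap(G_L)\;\ge\;\frac{2cL^2}{3}\cdot\frac{kL}{4L^2}\;=\;\frac{ckL}{6}.
\]
The number $n$ of vertices satisfies $(6L^2)^L\le n\le(\ell+3)(6L^2)^L$. Hence $\log n=(2+o(1))L\log L$ as $L\to\infty$, and so $L=(\frac12+o(1))\log n/\log\log n$. The theorem follows with $c'=c/13$.
\qed
\end{proof}

Theorem~\ref{thm:cubic} also applies to two relatives of gap-planarity. The \emph{crossing graph} of a drawing has the edges of the drawing as its vertices, two of them being adjacent if they cross~\cite{eg}. A drawing is \emph{$g$-gap-cover-planar}~\cite{wood} if its conflicts can be assigned so that, for every edge $e$, the edges that $e$ pays for can be covered by at most $g$ vertices.

\begin{corollary}\label{cor:variants}
For every real $k>0$ and every integer $g\ge 0$, some graph of maximum degree three is $k$-close to planar, but has neither a $g$-gap-cover-planar drawing nor a drawing with a $g$-degenerate crossing graph.
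\end{corollary}
\begin{proof}
In a graph of maximum degree three, $g$ vertices cover at most $3g$ edges, so a $g$-gap-cover-planar drawing is $3g$-light. A $g$-degenerate graph has an orientation with outdegrees at most $g$, so a drawing with a $g$-degenerate crossing graph is $g$-light. It therefore suffices to take a graph $G$ from Theorem~\ref{thm:cubic} with $\wgap(G)>3g$.
\qed
\end{proof}

\clearpage\appendix

\section{Proof of Lemma~\ref{lem:upper}}

Take a drawing of $G$ with $\crn(G)$ crossings. It is a standard fact that any two edges cross at most once in such a drawing~\cite{schaefer}. Indeed, if two edges cross twice, exchanging their subarcs between the two crossings and deleting any loops reduces the number of crossings. The number of crossings within a set $E'$ of edges is therefore at most
\[
 \min\left\{\crn(G),\frac{|E'|^2}{2}\right\}\;\le\;\sqrt{\crn(G)\cdot\frac{|E'|^2}{2}}\;=\;|E'|\sqrt{\crn(G)/2}.
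\]
Now apply Lemma~\ref{lem:hall}. \qed

\section{Proof of Observation~\ref{obs:light}}

In a $g$-gap-planar drawing, choose one crossing for each conflict, and assign the conflict to the edge that receives this crossing. Distinct conflicts use distinct crossings, so the drawing is $g$-light. For the second claim, every conflict within $E'$ is assigned to an edge of $E'$, and each such edge receives at most $g$ conflicts. \qed

\section{Proof of Lemma~\ref{lem:expander}}

We use the following two results.
\begin{itemize}
\item Bollob\'as~\cite{bollobas}: There is a constant $\eta>0$ such that, for every sufficiently large even $p$, there is a cubic graph $X$ on $p$ vertices in which every set $U$ of at most $p/2$ vertices is joined to its complement by at least $\eta|U|$ edges.
\item Lee~\cite[Theorem~1.1]{lee}: There is a constant $C$ with the following property. If $I$ is the intersection graph of a finite family of connected vertex sets of a planar graph, then some set $Y\subseteq V(I)$ with $|Y|\le C\sqrt{|E(I)|}$ leaves at most $\frac23|V(I)|$ vertices in each component of $I-Y$.
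\end{itemize}

Let $X$ be the graph from the first result, and consider a drawing of a subdivision of $X$. Let $y$ be the number of pairs of vertex-disjoint branch paths that cross. Let $I$ be the intersection graph of the $3p/2$ drawn branch paths, and identify its vertices with the edges of $X$. Exactly $3p$ pairs of branch paths share an endpoint, so $|E(I)|=y+3p$.

Placing a new vertex at every crossing turns the branch paths into connected subgraphs of a planar graph. By Lee's theorem, there is a set $Y\subseteq E(X)$ with $|Y|\le C\sqrt{y+3p}$ such that every component of $I-Y$ has at most $p$ vertices. In particular, every component of $X-Y$ has at most $p$ edges.

We claim that $|Y|\ge\delta p$, where $\delta=\min\{1/8,\eta/4\}$. We may assume that $|Y|<p/8$. If $U$ is the vertex set of a component of $X-Y$, summing degrees gives $3|U|\le2p+2|Y|$, and so $|U|\le3p/4$. Hence some union $W$ of components satisfies $p/4\le|W|\le3p/4$. To see this, take a single component if one has at least $p/4$ vertices, and otherwise add components until their total size first reaches $p/4$. All edges leaving $W$ belong to $Y$, and both $W$ and its complement have at least $p/4$ vertices. Thus $|Y|\ge\eta p/4$, which proves the claim.

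It follows that $y\ge(\delta p/C)^2-3p$. For large $p$, this is at least $cp^2$ with $c=\delta^2/(2C^2)$. \qed

\section{Remarks about the Constructions}

\noindent\textbf{(1)} The two constructions exhibit different obstacles. Choose one of the $3q$ drawings of $G(q,t)$ described in the proof of Lemma~\ref{lem:close1} uniformly at random, and assign all crossings to the strands of the equator. Every edge then has at most $t/(3q)$ gaps in expectation. For $q=t$ this is $1/3$, although every single drawing has an edge with at least $t/72$ gaps. In contrast, the proof of Lemma~\ref{lem:gap2} uses only inequalities that are linear in the payments. Its bound therefore holds even for the largest expected number of gaps of an edge in a random drawing.

\medskip\noindent\textbf{(2)} The lower bound in Theorem~\ref{thm:cubic} uses the plane only through Lee's theorem. That theorem holds on every fixed compact surface, with a constant that depends on the surface~\cite{lee}. Hence the same graphs need $\Omega(\log n/\log\log n)$ gaps on some edge on every fixed surface.

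\medskip\noindent\textbf{(3)} We do not know whether the bound in Theorem~\ref{thm:cubic} is close to optimal. In particular, it remains open whether graphs of bounded degree that are $1$-close to planar have gap number $(\log n)^{O(1)}$.

\end{document}
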